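\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\br}{\mathbf{r}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\res}{\operatorname{res}}
\begin{document}

\title{Hamiltonian structures of arbitrary order for integrable
hydrodynamic type systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Poisson operators preserved by a semi-Hamiltonian system are described in the
class of rational pseudodifferential operators, which contains all local and
weakly nonlocal ones. Pavlov's conjecture (a quasi-rational local part and a
tail of hydrodynamic type) is proved for operators preserved by the whole
hierarchy. For a single system it is shown to hold \textit{if and only if} no
characteristic family splits. In these cases the Jacobi identity and mutual
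compatibility are automatic. All local Hamiltonian structures of the
$\epsilon$-system with $N\geq 3$ and non-integer $\epsilon$ are found. In
particular, the \textit{lowest} local Hamiltonian structure of an integrable
system can have \textit{any odd} order.
\end{abstract}

\tableofcontents

\bigskip
\textit{keywords}: Hamiltonian structure, hydrodynamic type system, rotation
coefficients, weakly nonlocal operator, characteristic integral.

\section{Introduction}

A diagonal hydrodynamic type system with distinct velocities
\begin{equation}
r_t^i=v^i(\br)\,r_x^i,\qquad i=1,\dots,N,  \label{sys}
\end{equation}
is called semi-Hamiltonian \cite{Tsarev} if it has Lam\'e coefficients
$\bar H_i$, that is, solutions of
$\partial_k\ln\bar H_i=\partial_kv^i/(v^k-v^i)$, $k\neq i$. (Only repeated
Greek indices are summed.) The rotation coefficients
$\beta_{ik}=\partial_i\bar H_k/\bar H_i$ then satisfy
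$\partial_i\beta_{jk}=\beta_{ji}\beta_{ik}$ for distinct $i,j,k$, and the two
linear problems
\begin{equation}
\partial_kH_i=\beta_{ki}H_k,\qquad\partial_k\psi_i=\beta_{ik}\psi_k,
\qquad k\neq i,  \label{lin}
\end{equation}
are compatible. The first gives the commuting flows
$r^i_\tau=K^i=H_ir_x^i/\bar H_i$. The second gives the conserved densities,
$\partial_ih=\psi_i\bar H_i$.

The first order Hamiltonian structures of (\ref{sys}) are due to Dubrovin and
Novikov \cite{DN} in the local case and to Ferapontov \cite{Fer} in the
nonlocal case. Olver and Nutku \cite{ON} found a third order structure of gas
dynamics which is rational in the derivatives. Pavlov \cite{Pav} explained it.
If the rotation coefficients are both flat and anti-flat, there are a
Dubrovin--Novikov operator $\hat A$ and a local symplectic operator $\hat M$,
and they produce local structures $\hat A(\hat M\hat A)^k$ of all odd orders.
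In connection with Tsarev's problem of describing such structures, that paper
makes two further statements without proof. Its Section 9 asserts that the
list of local Hamiltonian structures obtained there is complete. Its main
conjecture says that the most general Poisson operator associated with
(\ref{sys}) is
\begin{equation}
P=A+g_{\alpha\beta}\,K^\alpha D^{-1}(K^\beta)^{T},\qquad D=D_x,  \label{form}
\end{equation}
where $A$ is a differential operator with quasi-rational coefficients,
$K^\alpha$ are commuting flows of hydrodynamic type, and $g$ is a constant
symmetric matrix.

Later work known to us treats special classes of operators or particular
systems. Gibbons, Lorenzoni and Raimondo \cite{GLR} studied the case $A=0$.
The theory of homogeneous operators of higher order \cite{FPV,LOV,CV} concerns
coefficients polynomial in the derivatives, which excludes the Olver--Nutku
operator. A family of structures for one three-component system is constructed
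in \cite{OBPS}. Here we impose no restriction on the order or on the
dependence on derivatives. We work with the rational operators of De Sole and
Kac \cite{DSK}, which include all local and all weakly nonlocal \cite{MN}
operators, and we read ``associated with'' as ``preserved by''.

Three definitions are needed to state the result.
\begin{itemize}
\item A function is \textit{quasi-rational} if it is a polynomial in $1/r_x^i$
and $r^i_x,r^i_{xx},\dots$ with coefficients depending on $\br$. This is more
restrictive than the rationality required in \cite{Pav}.

\item A \textit{link} is a finite expression
\begin{equation}
H_i=\sum_{k,n}a_{ik}^n(\br)\,\partial_k^n\psi_k
+g_{\alpha\beta}H_i^\alpha p^\beta,\qquad
\partial_ip^\beta=\psi_iH_i^\beta,  \label{link}
\end{equation}
which takes every solution of the second problem (\ref{lin}) to a solution of
the first. Here $H^\alpha$ are fixed solutions of the first problem. Up to
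interchanging the two problems, the higher reductions studied by Bogdanov and
Ferapontov \cite{BF} are links with $g=0$.

\item The $j$-th characteristic family \textit{splits} if \textit{each} of the
problems (\ref{lin}) has a nonzero solution
\begin{equation}
\sum_{n=0}^{m}c_{in}(\br)f^{(n)}(r^j),\qquad i=1,\dots,N,  \label{fin}
\end{equation}
with an arbitrary function $f$. This is a strong degeneracy, of the kind met
in Laplace's cascade method.
\end{itemize}

\textbf{Main theorem}: \textit{Let (\ref{sys}) be an analytic semi-Hamiltonian
system. Locally the following holds.}

\textbf{1}. \textit{Every skew-symmetric rational operator preserved by all
commuting flows has the form (\ref{form}), with quasi-rational $A$ and a finite
tail. These operators are exactly the skew-symmetric operators defined by
links. All of them satisfy the Jacobi identity, and any two are compatible.}

\textbf{2}. \textit{If no characteristic family splits, every rational operator
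preserved by (\ref{sys}) is preserved by all commuting flows.}

\textbf{3}. \textit{If some family splits, (\ref{sys}) preserves a rational
Poisson operator with a coefficient transcendental in the higher derivatives.}

This settles the conjecture in the class of rational operators. The assertion
of completeness is false. Every local Hamiltonian operator of \cite{Pav} is
built from a Dubrovin--Novikov operator, whereas Theorem 8 gives, for each odd
$k$, a system with $Nk+1$ local structures of order $k$ and none of lower
order.

The plan is as follows. Section \textbf{2} fixes the setting. In Section
\textbf{3} a symmetric connection is attached to the hierarchy. In Section
\textbf{4} all invariant operators are diagonalized. The three parts of the
main theorem are completed in Sections \textbf{5}, \textbf{6} and \textbf{7}.
Section \textbf{8} contains the classification for the $\epsilon$-system.

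\section{Linear problems}

The velocities are holomorphic on a polydisc, which we shrink when necessary.
Real analytic systems are complexified. Let $\cK$ be the field of meromorphic
functions of $\br$. Let $\cF$ be the field of meromorphic functions of $\br$
and finitely many $x$-derivatives, on a product of discs where $r_x^i\neq0$.
There is no explicit dependence on $x,t$.

An \textit{operator} is a matrix with entries $\sum_{n\leq m}a_nD^n$,
$a_n\in\cF$, and $*$ denotes the adjoint. An operator is \textit{rational} if
its entries are ratios of differential operators. Scalar rational operators
form a skew field, and finitely many of them have a common left denominator
and a common right denominator (see \cite{DSK}).

Put $\Lambda=\operatorname{diag}(r_x^i/\bar H_i)$ and
$\tilde\Lambda=\operatorname{diag}(\bar H_i)$. For solutions $H,\psi$ of
(\ref{lin}) we call $\Lambda H$ a \textit{flow} and $\tilde\Lambda\psi=dh$ a
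\textit{gradient}. Both $\br_x$ and $\br_t$ are flows. Following \cite{Pav},
statements obtained by interchanging the two problems are called
\textit{mirrored}. We use Darboux's existence theorem \cite{Dar,Tsarev}: a
solution $H$ exists with each $H_i$ prescribed arbitrarily on the $r^i$-line
through a given point, and the same is true for $\psi$.

\textbf{Lemma 1}: \textit{Rows of differential operators have an $\cF$-basis
$E_{in}$, $n\geq0$, such that $E_{in}(\Lambda H)=\partial_i^nH_i$ for all
flows. A differential row annihilating all flows is zero. The mirrored
statements hold with $\tilde E_{in}(\tilde\Lambda\psi)=\partial_i^n\psi_i$.}

\textbf{Proof}: By (\ref{lin}), $D^nH_i$ equals $(r_x^i)^n\partial_i^nH_i$
plus a linear combination of $\partial_k^mH_k$ with $m<n$. This triangular
system can be inverted. By Darboux's theorem, any finite set of the values
$\partial_i^nH_i$ at a point can be prescribed, which gives the second
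statement. \hfill$\square$

\section{Parallel operators}

For $\phi\in\cF^N$ let $\delta_\phi$ be the derivation of $\cF$ commuting with
$D$ and sending $r^i$ to $\phi^i$. It acts on operators coefficientwise. We
write
\[
w^i=\frac{\phi^i}{r_x^i},\qquad X_\phi^i=\delta_\phi-w^iD,\qquad
\Delta_i=\frac1{r_x^i}D,
\]
and we abbreviate the subscript $\phi=\br_t$ to $t$. The commutator
$[X^i_\phi,\Delta_i]$ is a multiple of $D$ which kills $r^i$, so it vanishes.
If $\delta_\phi f$ contains no derivatives of $\phi$, then $f\in\cK$, and
\begin{equation}
X_\phi^if=\sum_k(w^k-w^i)r_x^k\,\partial_kf .  \label{X}
\end{equation}
In particular, $X_\phi^if=0$ for all $\phi$ if and only if $f=f(r^i)$. A
function $I\in\cF$ with $X_t^iI=0$ is an \textit{$i$-integral}. It is
\textit{higher} if it is not a function of $r^i$ alone.

For $\chi^i=u^ir_x^i$ introduce the \textit{symmetric} expression
\[
\Gamma(\phi,\chi)^i=D(w^iu^ir_x^i)+\sum_{k\neq i}(\partial_k\ln\bar H_i)\,
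r_x^ir_x^k\,(w^k-w^i)(u^k-u^i).
\]
The operator $\Gamma_\phi=\Gamma(\phi,\cdot)$ equals
$\operatorname{diag}(w^i)D$ plus terms of order zero. For vectors $\chi$,
covectors $\xi$ and square operators $P$ put
\[
\nabla_\phi\chi=\delta_\phi\chi-\Gamma_\phi\chi,\qquad
\nabla_\phi\xi=\delta_\phi\xi+\Gamma_\phi^*\xi,\qquad
\nabla_\phi P=\delta_\phi P-\Gamma_\phi P-P\Gamma_\phi^* .
\]
An object is \textit{parallel} if $\nabla_\phi$ kills it for all $\phi$. For
arbitrary $H,\psi\in\cF^N$ we have
\begin{equation}
\begin{aligned}
\nabla_\phi(\Lambda H)^i&=\frac{r_x^i}{\bar H_i}
\Big(X_\phi^iH_i-\sum_{k\neq i}(w^k-w^i)r_x^k\beta_{ki}H_k\Big),\\
\nabla_\phi(\tilde\Lambda\psi)_i&=\bar H_i
\Big(X_\phi^i\psi_i-\sum_{k\neq i}(w^k-w^i)r_x^k\beta_{ik}\psi_k\Big).
\end{aligned}  \label{nab}
\end{equation}
The first formula follows from $\delta_\phi r_x^i=D(w^ir_x^i)$ and from
(\ref{X}) for $f=\bar H_i$. To check the second, put $\chi=\Lambda H$,
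$\xi=\tilde\Lambda\psi$ and substitute both right-hand sides in
$\nabla_\phi\xi\cdot\chi+\xi\cdot\nabla_\phi\chi$. The terms with $\beta$
cancel, leaving $\delta_\phi(\xi\cdot\chi)-D(\sum_i\phi^i\psi_iH_i)$, as the
definition of the adjoint requires.

By (\ref{X}) and (\ref{nab}), \textit{the parallel vectors are exactly the
flows, and the parallel covectors are exactly the gradients}. For a flow $K$
we get $\delta_\phi K=\Gamma(\phi,K)=\Gamma_K\phi$. Thus $\Gamma_K$ is the
linearization of $K$, and $\nabla_KP$ is the Lie derivative of $P$ along $K$.
We say that $K$ \textit{preserves} $P$ if $\nabla_KP=0$. Recall that a local
Poisson operator is preserved by each of its Hamiltonian flows.

A skew-symmetric rational operator is \textit{Poisson} if
\begin{equation}
(\delta_{P\xi}P)\eta-(\delta_{P\eta}P)\xi
=P\,\frac{\delta}{\delta\br}(\eta\cdot P\xi)  \label{jac}
\end{equation}
for $\xi=\xi_0e^{\lambda x}$, $\eta=\eta_0e^{\mu x}$ with constant
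$\xi_0,\eta_0$. This is the Jacobi identity of \cite{DSK}. Operators act on
exponentials through their symbols, and the terms are compared as series in
$\lambda^{-1},\mu^{-1},(\lambda+\mu)^{-1}$. For differential operators it is
the usual condition. Below $\equiv$ means equality modulo integration by
parts.

\textbf{Theorem 1}: \textit{Let $P$ be rational and skew-symmetric, and define
$\theta$ by $\eta\cdot(\nabla_\phi P)\xi\equiv\theta\cdot\phi$. Then
(\ref{jac}) is equivalent to}
\begin{equation}
(\nabla_{P\xi}P)\eta-(\nabla_{P\eta}P)\xi=P\theta .  \label{jac2}
\end{equation}
\textit{In particular, the parallel skew-symmetric rational operators form a
vector space of Poisson operators.}

\textbf{Proof}: We follow the classical argument for a bivector and a
torsion-free connection. Substitute
$\delta_\phi P=\nabla_\phi P+\Gamma_\phi P+P\Gamma_\phi^*$ in (\ref{jac}), and
put $\zeta=\Gamma_{P\xi}^*\eta-\Gamma_{P\eta}^*\xi$. On the left, the terms
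with $\Gamma$ give $\Gamma(P\xi,P\eta)-\Gamma(P\eta,P\xi)+P\zeta=P\zeta$. On
the right they also give $P\zeta$, since
\[
\eta\cdot(\Gamma_\phi P+P\Gamma_\phi^*)\xi\equiv
\eta\cdot\Gamma(P\xi,\phi)-\xi\cdot\Gamma(P\eta,\phi)\equiv\zeta\cdot\phi .
\]
The remaining terms form (\ref{jac2}). \hfill$\square$

\section{Dressing}

We combine two familiar tools: the formal wave functions of the multicomponent
KP hierarchy (see \cite{BF}), and the formal diagonalization used in the
symmetry approach \cite{MSY}. For a scalar operator $q=\sum c_n\Delta_j^n$ put
\[
X_\phi^jq=\delta_\phi q-[w^jD,q]=\sum(X_\phi^jc_n)\Delta_j^n .
\]

\textbf{Lemma 2}: \textit{Let $C$ be the column with entries
$C_i=\sum_{n\leq m}c_{in}(\br)\Delta_j^n$, and let $S=\Lambda C$,
$\tilde S=\tilde\Lambda C$. The first (second) of the equations}
\begin{equation}
\delta_\phi S=\Gamma_\phi S-S\,w^jD,\qquad
\delta_\phi\tilde S=-\Gamma_\phi^*\tilde S-\tilde S\,w^jD  \label{wave}
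\end{equation}
\textit{holds for all $\phi$ if and only if $\sum_nc_{in}z^ne^{zr^j}$ is a
formal solution of the first (second) problem (\ref{lin}).}

\textbf{Proof}: We have $\delta_\phi\Delta_j^n=[w^jD,\Delta_j^n]$. Hence, by
(\ref{X}) and (\ref{nab}), the $i$-th entry of
$\Lambda^{-1}(\delta_\phi S-\Gamma_\phi S+Sw^jD)$ is
\[
\sum_{k\neq i}(w^k-w^i)r_x^k\sum_n
\big(\partial_kc_{in}+\delta_{kj}c_{in}\Delta_j-\beta_{ki}c_{kn}\big)\Delta_j^n .
\]
The $w^k$ are arbitrary, so the inner sums must vanish. With $z$ in place of
$\Delta_j$ this is the first problem. The second case is mirrored.
\hfill$\square$

\textbf{Lemma 3}: \textit{For each $j$, both problems (\ref{lin}) have formal
solutions $\sum_{n\geq0}c_i^nz^{-n}e^{zr^j}$ with $c_i^0=\delta_{ij}$.}

\textbf{Proof}: For the first problem we need
\[
c_i^{n+1}=\beta_{ji}c_j^n-\partial_jc_i^n\quad(i\neq j),\qquad
\partial_kc_i^n=\beta_{ki}c_k^n\quad(k\neq i,j).
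\]
The second group holds for $n=0$. Assume it for $n$, and define $c_i^{n+1}$,
$i\neq j$, by the first group. For distinct $i,j,k$,
\[
\partial_kc_i^{n+1}=\beta_{jk}\beta_{ki}c_j^n+\beta_{ji}\beta_{kj}c_k^n
-\partial_j(\beta_{ki}c_k^n)=\beta_{ki}c_k^{n+1}.
\]
It follows that $\sum_{k\neq j}\beta_{kj}c_k^{n+1}dr^k$ is closed for fixed
$r^j$. We take its primitive as $c_j^{n+1}$. \hfill$\square$

Let $T_j$ and $\tilde T_j$ be the resulting solutions of (\ref{wave}). The
matrices with these columns have leading terms $\Lambda$ and $\tilde\Lambda$,
so they are invertible. For columns satisfying (\ref{wave}) put
$S^\dagger=(r_x^j)^{-1}S^*$. Taking adjoints, we obtain
\begin{equation}
\delta_\phi S^\dagger=w^jD\,S^\dagger+S^\dagger\Gamma_\phi^*,\qquad
\delta_\phi\tilde S^\dagger=w^jD\,\tilde S^\dagger-\tilde S^\dagger\Gamma_\phi .
\label{dag}
\end{equation}
Finally, for a scalar operator $y$,
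\begin{equation}
\delta_ty=v^jD\circ y-y\circ v^kD,\quad j\neq k
\quad\Longrightarrow\quad y=0,  \label{ord}
\end{equation}
because otherwise the right-hand side has higher order than $y$.

\textbf{Theorem 2}: \textit{An operator $P$ is preserved by (\ref{sys}) if and
only if}
\begin{equation}
P=\sum_jT_j\pi_jT_j^\dagger,\qquad\pi_j=\sum_{n\leq m}I_{jn}\Delta_j^n,
\label{diag}
\end{equation}
\textit{where $I_{jn}$ are $j$-integrals. In this case}
\begin{equation}
\nabla_\phi P=\sum_jT_j\,(X_\phi^j\pi_j)\,T_j^\dagger ,  \label{dP}
\end{equation}
\textit{and the following are equivalent: (a) all flows preserve $P$; (b) each
$I_{jn}$ depends on $r^j$ only; (c) $P$ is parallel.}

\textbf{Proof}: Every operator is uniquely written as
$P=\sum T_j\pi_{jk}T_k^\dagger$. By (\ref{wave}) and (\ref{dag}),
\[
\nabla_\phi P=\sum_{j,k}T_j\big(\delta_\phi\pi_{jk}-w^jD\circ\pi_{jk}
+\pi_{jk}\circ w^kD\big)T_k^\dagger .
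\]
Together with (\ref{ord}) this gives (\ref{diag}) and (\ref{dP}). Under (a),
the differential row $\phi\mapsto X_\phi^jI_{jn}$ kills all flows. It vanishes
by Lemma 1, which is (b). By (\ref{dP}), (b) implies (c), and (c) obviously
implies (a). \hfill$\square$

\textbf{Corollary}: \textit{All coefficients of a parallel operator are
quasi-rational.}

Indeed, under (b) this is true of each factor in (\ref{diag}).

\section{Nonlocal tails and links}

The next proof adapts Kronecker's theorem that a rational function has a
Hankel matrix of finite rank.

\textbf{Theorem 3}: \textit{A parallel skew-symmetric rational operator $P$
has the form (\ref{form}), with finitely many linearly independent flows
$K^\alpha$, non-degenerate $g$, and quasi-rational $A$.}

\textbf{Proof}: Let $\cM$ be the $\cK$-span of the rows $E_{in}$. For
$B\in\cM$ define $\partial_kB\in\cM$ by requiring
$(\partial_kB)(K)=\partial_k(B(K))$ for all flows $K$. By Lemma 1 these
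operations are well defined, commute and obey the Leibniz rule. Moreover,
\begin{equation}
\delta_\phi B+B\Gamma_\phi=\sum_k\phi^k\,\partial_kB,  \label{dB}
\end{equation}
because both sides agree on all flows.

For differential rows put $\langle B,C\rangle=\res(BPC^*)$, where $\res$ is
the coefficient of $D^{-1}$. This form is $\cF$-bilinear. It is symmetric,
since $\res q^*=-\res q$. As $P$ is parallel, (\ref{dB}) gives for
$B,C\in\cM$
\[
\delta_\phi\langle B,C\rangle=\sum_k\phi^k
\big(\langle\partial_kB,C\rangle+\langle B,\partial_kC\rangle\big).
\]
No derivatives of $\phi$ occur. Hence $\langle B,C\rangle\in\cK$ and
$\partial_k\langle B,C\rangle=\langle\partial_kB,C\rangle+\langle B,\partial_kC\rangle$.

Choose a scalar differential operator $b\neq0$ such that $bP$ is differential.
All rows $B\circ b$ lie in the kernel of the form, so division with remainder
shows that its rank is at most $N\operatorname{ord}b$. The Gram matrix of the
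$E_{in}$ has entries in $\cK$, so the restriction to $\cM$ has the same rank.
The kernel $\cM_0$ of this restriction is stable under all $\partial_k$.

Thus $\cM/\cM_0$ is a finite-dimensional $\cK$-space with a flat connection.
Near a generic point it has a basis $B_\alpha$ with $\partial_kB_\alpha=0$, by
the Frobenius theorem. The matrix
$g_{\alpha\beta}=\langle B_\alpha,B_\beta\rangle$ is constant and
non-degenerate. The coordinate functions $\kappa^\alpha:\cM\to\cK$ of this
basis commute with $\partial_k$. Therefore $H_i^\alpha=\kappa^\alpha(E_{i0})$
solves the first problem (\ref{lin}), and $\kappa^\alpha(B)=B(K^\alpha)$ for
the flow $K^\alpha=\Lambda H^\alpha$. These flows are linearly independent,
and
\[
\langle B,C\rangle=g_{\alpha\beta}B(K^\alpha)\,C(K^\beta)
=\res\big(B\circ g_{\alpha\beta}K^\alpha D^{-1}(K^\beta)^T\circ C^*\big).
\]
So $A=P-g_{\alpha\beta}K^\alpha D^{-1}(K^\beta)^T$ satisfies
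$\res(D^nA^{ik})=0$ for all $n\geq0$, which means that $A$ is differential. It
is quasi-rational by the last corollary. \hfill$\square$

The \textit{operator defined by} (\ref{link}) is (\ref{form}) with
$K^\alpha=\Lambda H^\alpha$ and with
$(r_x^i/\bar H_i)\sum_{k,n} a_{ik}^n\tilde E_{kn}$ as the $i$-th row of $A$.

\textbf{Theorem 4}: \textit{Let $P$ be given by (\ref{form}), where $K^\alpha$
are flows and $A$ is any differential operator, not necessarily
skew-symmetric. Then $P$ is parallel if and only if it is defined by a link.}

\textbf{Proof}: For a flow $K$ we have
$\Gamma_\phi\circ K=\delta_\phi K+\operatorname{diag}(w^i)K\,D$. Hence
$\nabla_\phi$ of the tail is the matrix of order zero with entries
$(w^k-w^i)g_{\alpha\beta}K^{\alpha i}K^{\beta k}$, and $\nabla_\phi P$ is
differential. For a gradient $\xi=\tilde\Lambda\psi$ put
$\chi=A\xi+g_{\alpha\beta}K^\alpha p^\beta$. By (\ref{X}),
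\[
\nabla_\phi(K^\alpha p^\beta)^i=K^{\alpha i}X_\phi^ip^\beta
=\sum_k(w^k-w^i)K^{\alpha i}K^{\beta k}\xi_k .
\]
Also $\nabla_\phi(A\xi)=(\nabla_\phi A)\xi$. Consequently
$\nabla_\phi\chi=(\nabla_\phi P)\xi$. By Lemma 1, $P$ is parallel if and only
if $\chi$ is a flow for every gradient $\xi$.

It remains to see that in this case the coefficients $a_{ik}^n\in\cF$ of
$\Lambda^{-1}A$ in the basis $\tilde E_{kn}$ lie in $\cK$. We know that
$\sum a_{ik}^n\partial_k^n\psi_k\in\cK$ for every solution $\psi$. Darboux's
theorem gives solutions whose matrix of the relevant derivatives is
invertible, and Cramer's rule applies. \hfill$\square$

Theorems 1--4 prove part \textbf{1} of the main theorem. Next we show that the
local operators obtained in this way do generate the hierarchy.

\textbf{Theorem 5}: \textit{Let $P$ be a parallel skew-symmetric differential
operator with a pseudodifferential inverse. Then every flow $K$, in particular
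(\ref{sys}), equals $P\,dh$ for a conserved density $h(\br)$.}

\textbf{Proof}: The operator $Q=P^{-1}$ is rational and skew-symmetric, and
$\delta_\phi Q=-\Gamma_\phi^*Q-Q\Gamma_\phi$. By (\ref{nab}), the proofs of
Theorems 3 and 4 can be mirrored, with $-\Gamma_\phi^*$ in place of
$\Gamma_\phi$. So $Q=M+g_{\alpha\beta}\xi^\alpha D^{-1}(\xi^\beta)^T$ with
differential $M$, independent gradients $\xi^\alpha$ and non-degenerate $g$.
Moreover $\xi=M(K)+g_{\alpha\beta}\xi^\alpha p^\beta$ is a gradient, where
$Dp^\beta=\xi^\beta\cdot K$.

Write $P\circ\xi^\alpha=P(\xi^\alpha)+Z^\alpha D$ with differential
$Z^\alpha$. The negative part of $PQ=1$ reads
$g_{\alpha\beta}P(\xi^\alpha)D^{-1}(\xi^\beta)^T=0$. By the Wronskian
criterion, $P(\xi^\alpha)=0$. The differential part reads
$PM+g_{\alpha\beta}Z^\alpha(\xi^\beta)^T=1$. Applied to $K$, it gives
$P\xi=K$. \hfill$\square$

\textbf{Remark}: Dubrovin--Novikov operators $\hat A_a$ take gradients to
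flows, and the symplectic operators $\hat M_b$ of \cite{Pav} take flows to
gradients. So for \textit{every} word
$W=\hat A_{a_0}\hat M_{b_1}\hat A_{a_1}\cdots\hat M_{b_k}\hat A_{a_k}$ the
operator $W-W^*$ is Poisson, and all these operators are compatible. The
series $\hat A(\hat M\hat A)^k$ is a special case. For first order operators
the compatibility is known, see \cite{Mokhov}.

\section{Non-split case}

\textbf{Lemma 4}: \textit{If $T_jq$ is differential for a scalar operator
$q\neq0$, the first problem (\ref{lin}) has a nonzero solution (\ref{fin}).
The mirrored statement holds for $\tilde T_j$.}

\textbf{Proof}: The $j$-th entry of $T_j$ has order zero, so such a $q$ has
non-negative order. Take $q$ of least order. Multiplying on the right by a
function, make it monic in $\Delta_j$. The column
\[
T_j\,(X_\phi^jq)=\delta_\phi(T_jq)-\Gamma_\phi T_jq+T_jq\,w^jD
\]
is differential, and $X_\phi^jq$ has lower order than $q$. Hence $X_\phi^jq=0$
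for all $\phi$, and the coefficients of $q$ depend on $r^j$ only. Thus
$T_jq=\Lambda C$ satisfies (\ref{wave}), where
$C_i=\sum_{n=0}^mc_{in}(\br)\Delta_j^n$. By Lemma 2, (\ref{fin}) is a solution
for $f=e^{zr^j}$ identically in $z$, and therefore for every $f$.
\hfill$\square$

\textbf{Theorem 6}: \textit{Let a rational operator $P$ be preserved by
(\ref{sys}). If a coefficient of $\pi_j$ in (\ref{diag}) is a higher integral,
then the $j$-th family splits.}

\textbf{Proof}: For a $k$-integral $I$ define the differential row $B_I$ by
$B_I(\phi)=X_\phi^kI$. It is nonzero exactly when $I$ is higher. With a prime
for the Fr\'echet derivative, $B_I=I'-(\Delta_kI)(r^k)'$. Linearizing
$\delta_tI=v^kDI$, we get
\[
\delta_tI'+I'\Gamma_t-v^kD\circ I'=(DI)\,(v^k)' .
\]
The same holds for $r^k$, and $\Delta_kI$ is again a $k$-integral. Hence
$\delta_tB_I=v^kD\circ B_I-B_I\Gamma_t$. Expanding $B_I$ in the rows
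$\tilde T_l^\dagger$ and using (\ref{dag}) and (\ref{ord}), we find
\begin{equation}
B_I=y_I\tilde T_k^\dagger  \label{BI}
\end{equation}
with a scalar operator $y_I$.

Let $I_j$ be a higher integral occurring in $\pi_j$. Then $B_{I_j}^*$ is a
nonzero differential column of the form $\tilde T_jq$. By Lemma 4, the second
problem has a solution (\ref{fin}).

For every other $k$ admitting higher integrals, choose one such integral
$I_k$. By (\ref{BI}), the rows $B_{I_k}$, including $B_{I_j}$, are left
linearly independent over the rational operators. Their matrix therefore has a
rational right inverse. Clearing denominators in one of its columns, we obtain
a differential column $C$ with
\[
B_{I_j}C\neq0,\qquad B_{I_k}C=0\quad(k\neq j).
\]
By (\ref{BI}), $B_IC=0$ for \textit{all} $k$-integrals $I$ with $k\neq j$.
Choose $f\in\cF$ outside the finite-dimensional kernel of $B_{I_j}C$, and put
$\phi=C(f)$. Then (\ref{dP}) reduces to
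\[
\nabla_\phi P=T_j\,(X_\phi^j\pi_j)\,T_j^\dagger,\qquad X_\phi^j\pi_j\neq0 .
\]
The left-hand side is rational, and its $j$-th column has the form $T_jq$ with
$q\neq0$. After multiplication by a common right denominator, Lemma 4 gives a
solution (\ref{fin}) of the first problem. \hfill$\square$

Together with Theorem 2 this proves part \textbf{2} of the main theorem.

\section{Split case}

It is known that characteristic integrals, together with symmetries depending
on an arbitrary function, produce Noether operators, see Startsev
\cite{Sta}. We need an operator of this kind which is also Poisson.

\textbf{Theorem 7}: \textit{If the $j$-th family splits, then (\ref{sys})
preserves a rational Poisson operator $P$ such that the leading coefficient of
$P^{jj}$ is transcendental in the higher derivatives.}

\textbf{Proof}: Write $\Delta=\Delta_j$. By Lemma 2 there are nonzero
differential columns $S,\tilde S$ satisfying (\ref{wave}). By (\ref{dag}), the
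row $B=\tilde S^\dagger$ has the property
\begin{equation}
X_\phi^j\big(B(\chi)\big)=B(\nabla_\phi\chi).  \label{XB}
\end{equation}
So $B(\br_x)$ and $B(\br_t)$ are functions of $r^j$. Multiply $B$ on the left
by an ordinary differential operator $\sum c_n(r^j)\Delta^n$ of order at least
two which annihilates both functions. This preserves (\ref{XB}), and now
$B(\br_x)=B(\br_t)=0$.

The function $I=-B(x\br_x)$ does not contain $x$ and is quasi-rational. Since
$\nabla_\phi(x\br_x)=-\phi$, we have $X_\phi^jI=B(\phi)$. Hence $I$ is a
$j$-integral which depends on derivatives of order at least two.

By (\ref{ord}), $S$ is a right multiple of $T_j$, and $BT_k=0$ for $k\neq j$.
As $B\neq0$, it follows that $q=BS\neq0$. Also $X_\phi^jq=0$. So $Y=Sq^{-1}$
satisfies (\ref{wave}) and $BY=1$. For a function $G=G(I)$ put
\[
P=Y\pi Y^\dagger,\qquad\pi=G\Delta+\Delta\circ G,\qquad
\pi[f]=G'f\Delta+\Delta\circ G'f,
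\]
where $G'=dG/dI$. The operator $P$ is rational and skew-symmetric, and
$\nabla_\phi P=Y\pi[B(\phi)]Y^\dagger$. In particular $\nabla_tP=0$.

To verify (\ref{jac2}), put $a=Y^\dagger\xi$, $b=Y^\dagger\eta$ and
$\omega=b\Delta a-a\Delta b$. Then
\[
B(P\xi)=\pi a,\qquad\theta=B^*(r_x^jG'\omega),\qquad Y^\dagger\theta=G'\omega .
\]
So (\ref{jac2}) is obtained by applying $Y$ to the identity
\[
\pi[\pi a]\,b-\pi[\pi b]\,a=\pi(G'\omega).
\]
Both sides of this identity equal $2\Delta(GG'\omega)-G'\omega\,\Delta G$.
Thus $P$ is Poisson. The leading coefficient of $P^{jj}$ is $G(I)$ times a
nonzero rational function of the derivatives, and we take $G=e^I$.
\hfill$\square$

The main theorem is proved.

\section{The \texorpdfstring{$\epsilon$}{epsilon}-system}

Consider the system (see \cite{Pav03})
\begin{equation}
r_t^i=\Big(r^i-\epsilon\sum_mr^m\Big)r_x^i .  \label{eps}
\end{equation}
Up to a scaling of $t$, the values $\epsilon=-1/2$ and $\epsilon=1/2$ give the
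two multi-Hamiltonian examples of \cite[Section 6]{Pav}. The velocities
$w^i=H_i/\bar H_i$ of the flows and the densities $h$ satisfy
\begin{align}
(r^i-r^k)\,\partial_kw^i&=\epsilon\,(w^k-w^i),  \label{ew}\\
(r^i-r^k)\,\partial_i\partial_kh&=\epsilon\,(\partial_ih-\partial_kh).
\label{eh}
\end{align}
With $R=\prod_m(\lambda-r^m)$, these equations have the well-known solutions
$w^i=R^\epsilon/(\lambda-r^i)$ and $h=R^{-\epsilon}$.

\textbf{Theorem 8}: \textit{Let $N\geq3$ and $\epsilon\notin\mathbb Z$. The
system (\ref{eps}) has a local Hamiltonian structure of some order if and only
if $2\epsilon$ is an odd integer. In this case put}
\[
n_0=\begin{cases}
-2\epsilon,&\epsilon<0,\\
(N-2)\epsilon,&\epsilon>0,\ N\text{ even},\\
2(N-1)\epsilon,&\epsilon>0,\ N\text{ odd}.
\end{cases}
\]
\textit{The local Hamiltonian operators of order at most $n$, together with
zero, form a vector space. Its dimension increases by exactly}
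\[
2n+1-2(N-2)\epsilon
\]
\textit{at each odd $n\geq n_0$, and does not increase at any other $n$. Each
of these operators has a non-degenerate leading coefficient and generates
(\ref{eps}) from a density $h(\br)$.}

\textbf{Proof}: \textbf{1}. \textit{No family splits.} By symmetry take $j=1$,
and suppose that (\ref{ew}) has a nonzero solution (\ref{fin}). Then
$w^1=\sum_{n=0}^mc_nf^{(n)}(r^1)$ is nonzero, say $c_m\neq0$. With
$\sigma=r^1-r^2$, elimination of $w^2$ gives $\mathcal Ew^1=0$, where
$\mathcal E=\sigma\partial_1\partial_2+\epsilon\partial_1+(1-\epsilon)\partial_2$.
Hence
\[
(\sigma\partial_2+\epsilon)c_{n-1}=-\mathcal Ec_n\quad(0\leq n\leq m+1),
\qquad c_{-1}=c_{m+1}=0 .
\]
For $a$ independent of $r^2$,
\[
(\sigma\partial_2+\epsilon)(a\sigma^{\epsilon-l})=la\sigma^{\epsilon-l},\qquad
\mathcal E(a\sigma^{\epsilon-l})=l(\partial_1a)\sigma^{\epsilon-l}
+(\epsilon^2-l^2)a\sigma^{\epsilon-l-1}.
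\]
By induction, $c_{m-k}=\sum_{l=0}^ka_{kl}\sigma^{\epsilon-l}$ with
$\partial_2a_{kl}=0$ and $a_{kk}\neq0$. For $k=m+1$ this is a contradiction.

\textbf{2}. \textit{Generating functions.} By Theorems 2, 4 and 6, the
differential operators preserved by (\ref{eps}), skew-symmetric or not,
correspond to links $w^i=\sum_k\sum_{n\geq1}a_{ik}^n(\br)\partial_k^nh$. We
have $\partial_k^nR^{-\epsilon}=(\epsilon)_n(\lambda-r^k)^{-n}R^{-\epsilon}$,
where $(\epsilon)_n\neq0$ is the Pochhammer symbol. So a link produces a
solution
\begin{equation}
w^i=R^{-\epsilon}\rho^i(\lambda,\br)  \label{rho}
\end{equation}
of (\ref{ew}) in which $\rho^i$ are rational in $\lambda$, have poles only at
the points $r^k$, and vanish at infinity.

Conversely, the partial fractions of such $\rho^i$ define coefficients
$a_{ik}^n$. By (\ref{eh}), each equation (\ref{ew}) then becomes a linear
relation between the $\partial_k^nh$. It holds for $h=R^{-\epsilon}$
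identically in $\lambda$, so its coefficients vanish, and we have a link. It
remains to find all solutions (\ref{rho}).

\textbf{3}. \textit{Expansion at a pole.} Put $z=\lambda-r^1$ and
$\Pi_1=\prod_{m\neq1}(r^1-r^m)$. Let $\mathcal A_1$ be the ring of polynomials
in $r^2,\dots,r^N,1/\Pi_1$ with coefficients meromorphic in $r^1$. Consider a
formal solution of (\ref{ew})
\[
w^i=\sum_{n\geq0}c_n^i(\br)\frac{z^{\alpha+n}}{(\alpha+1)_n},
\qquad\alpha\notin\mathbb Z .
\]
We claim that $c_n^i\in\Pi_1^\epsilon\mathcal A_1$. The equations for $c_n^i$
do not involve $\alpha$. They give $c_0^i=0$ for $i\neq1$ and
$c_0^1=f(r^1)\Pi_1^\epsilon$. The expansion of $R^\epsilon/(\lambda-r^i)$
therefore supplies, for every $\alpha$, a solution with $f=1$ and with
coefficients in $\Pi_1^\epsilon\mathcal A_1$. Multiply it by
$f(\lambda)=\sum f^{(k)}(r^1)z^k/k!$ and subtract the product from $w$. The
difference is a solution starting with $z^{\alpha+1}$, and the claim follows by
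iteration.

Choose $M$ so that all $R^M\rho^i=R^{M+\epsilon}w^i$ are polynomials in
$\lambda$, and let $Q$ be a nonzero coefficient of one of them. By the claim,
$Q\in\Pi_1^{2\epsilon}\mathcal A_1$, and likewise for every other index. Fix
generic values of all variables except $r^3$ (here $N\geq3$ is used). Then
\[
Q=(r^1-r^3)^{2\epsilon}\ell_1(r^1-r^3)=(r^2-r^3)^{2\epsilon}\ell_2(r^2-r^3)
\]
with Laurent polynomials $\ell_1,\ell_2$ of bounded degree. Every branch of
the last expression is regular at $r^3=r^1$. Hence $2\epsilon\in\mathbb Z$,
which proves the necessity, and $Q$ is a polynomial of bounded degree in
$r^3$. The same holds for each variable, so $Q$ is a polynomial in $\br$.

\textbf{4}. \textit{All solutions.} Let $2\epsilon$ be odd and put
$z_m=\lambda-r^m$. By step 3, each $w^i$ is a finite sum of monomials
$\prod_mz_m^{\epsilon-n_m}$, $\mathbf n\in\mathbb Z^N$, with coefficients
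polynomial in $\lambda$. By (\ref{ew}), $\partial_kw^i=\partial_iw^k$. Since
$\partial/\partial z_1$ is bijective on such sums,
$w^i=\partial u/\partial z_i$ for a finite sum
$u=\sum c_{\mathbf n}(\lambda)\prod_mz_m^{\epsilon-n_m}$. Equation (\ref{ew})
becomes
\[
(n_k+1)(\epsilon-n_i)\,c_{\mathbf n+e_k}
=(n_i+1)(\epsilon-n_k)\,c_{\mathbf n+e_i},
\]
where $e_k$ are the unit vectors. Applied to a nonzero coefficient with the
least $k$-th index, this shows that the least index is zero. So only
$\mathbf n\geq0$ occur, and the recursion expresses all coefficients through
$c_{de_1}$, $d\geq0$. The solution $\partial_\lambda^dR^\epsilon$ contains
only monomials with $\sum n_m=d$, and its $c_{de_1}$ is a nonzero constant.
Therefore
\begin{equation}
w^i=L\Big(\frac{R^\epsilon}{\lambda-r^i}\Big),\qquad
L\in\mathbb C[\lambda,\partial_\lambda].  \label{L}
\end{equation}

Conversely, each $L$ gives a solution of (\ref{ew}) for which
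$\rho^i=R^\epsilon w^i$ is rational, with finite poles only at the $r^k$. If
$L$ has order $m$, the pole of $\rho^i$ at $r^i$ has order exactly
$m-2\epsilon+1$, and the other poles have lower order. So, when all $\rho^i$
vanish at infinity, $L$ defines an operator of order $n=m-2\epsilon$ with a
non-degenerate diagonal leading coefficient.

\textbf{5}. \textit{The condition at infinity.} Put $s=N\epsilon$. In the
expansion of $R^\epsilon/(\lambda-r^i)$ at infinity, the coefficient of
$\lambda^{s-1-k}$ is a nonzero homogeneous polynomial of degree $k$ in $\br$.
So the $\rho^i$ vanish at infinity if and only if
$L\lambda^{s-1-k}=O(\lambda^{-s-1})$ for all $k\geq0$.

Write $L=\sum_{d\in\mathbb Z}\lambda^dq_d(\lambda\partial_\lambda)$ with
polynomials $q_d$. The condition at infinity and the polynomiality of the
coefficients of $L$ say, respectively, that $q_d$ vanishes on the sets
\[
\{s-1,s-2,\dots,-s-d\},\qquad\{0,1,\dots,-d-1\}.
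\]
They have $\max(2s+d,0)$ and $\max(-d,0)$ elements, and both are symmetric
about $-(d+1)/2$. For even $N$ they are nested, and for odd $N$ they are
disjoint. Their union thus has $\nu_d=\max(2s+d,-d,0)$ elements for even $N$,
and $\nu_d=\max(2s+d,-d,2s,0)$ elements for odd $N$.

Let $V_n$ be the space of differential operators of order at most $n$
preserved by (\ref{eps}). Then $\dim V_n/V_{n-1}$ is the number of $d$ with
$\nu_d\leq m=n+2\epsilon$. For $n<n_0$ there are none. For $n\geq n_0$ they
are $-m\leq d\leq m-2s$, and their number is $2n+1-2(N-2)\epsilon$.

\textbf{6}. \textit{Skew-symmetry.} The involution $P\mapsto P^*$ preserves
$V_n$. Leading coefficients are diagonal, so it acts on $V_n/V_{n-1}$ as
$(-1)^n$. Hence the skew-symmetric part of $V_n$ gains $\dim V_n/V_{n-1}$
dimensions at odd $n$ and none at even $n$. Theorems 1 and 5 complete the
proof. \hfill$\square$

\textbf{Example}: Let $\epsilon=-k/2$ with odd $k>0$. There are no local
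Hamiltonian structures of order less than $k$, and exactly $Nk+1$ independent
ones of order $k$. They are given by (\ref{L}) with
$L=1,\lambda,\dots,\lambda^{Nk}$, and they are skew-symmetric because
$V_{k-1}=0$. For $L=1$, up to a constant factor, a conserved density $h$
generates the flow
\[
r_\tau^i=\big(\partial_i\,\partial_1^k\partial_2^k\cdots\partial_N^kh\big)\,r_x^i .
\]
For $k=1$ we recover the $N+1$ Dubrovin--Novikov structures of Ferapontov and
Pavlov \cite{FP}. For $k\geq3$ there is no Dubrovin--Novikov structure, so
none of these operators belongs to the list of \cite{Pav}.

\textbf{Example}: For $\epsilon=1/2$ we obtain the system with $N+1$ local
Lagrangians from \cite{Pav}. Among $N\geq3$, it has a local Hamiltonian
structure of the first order only for $N=4$. For $N=3$ its lowest local
structures have the third order, and exactly six of them are independent.

\section{Conclusion and outlook}

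The results can be summarized as follows.
\begin{itemize}
\item \textbf{The rational Poisson operators of a semi-Hamiltonian hierarchy
are the skew-symmetric operators defined by links. They have the form
conjectured in \cite{Pav} and are mutually compatible.}

\item \textbf{For a single system, the conjecture holds exactly when no
characteristic family splits.}

\item \textbf{Flatness is not necessary for a local Hamiltonian structure. The
lowest order of such a structure can be any odd number.}
\end{itemize}

Two questions remain. The operator of Theorem 7 has rank one and is in general
nonlocal. We have not determined which split systems have \textit{local}
Poisson operators that are not parallel. By Theorems 1 and 2, this amounts to
solving (\ref{jac2}) for differential operators of the form (\ref{diag}). The
second question is whether the bound $N+1$ of \cite{FP} extends to higher
orders. Theorem 8 suggests the value $Nn+1$ for the number of new structures
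of order $n$ of a fully coupled non-split system.

\end{document}
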